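# Counting Circular Photon Orbits of Axisymmetric and Rotating Naked Singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xie and Qiao showed that a static, spherically symmetric naked singularity has an even number of circular photon orbits, apart from one undecided class. We extend the count to rotating axisymmetric singularities. For arbitrary matter, the topological charge in each sense of rotation is minus the number of absorbing parts and singular rings. In vacuum we obtain the number of orbits itself. Suppose that the lapse is within a constant factor of that of a line source with piecewise continuous density $\lambda$, bounded away from $1/4$. Then the number of orbits in each sense, with multiplicity, equals the number of intervals on which $\lambda>1/4$, and none is stable. No derivative bound at the singularity is assumed, and nothing is assumed about the frame dragging. The value $1/4$ is also the exact threshold for rotation, so a singularity of this class with no circular photon orbit is static.

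## 1 Introduction

Circular photon orbits, or light rings, govern shadows, strong lensing and ringdown. Their number is constrained by a topological charge $w$. In each sense of rotation, $w=0$ for smooth horizonless objects [2], $w=-1$ for a non-extremal black hole [3,4], and $w=-n$ for $n$ such black holes [5]. These theorems use the regularity of the centre or of the horizon.

A naked singularity offers no such regularity. Building on [6], Xie and Qiao [1] studied the metrics
$$ds^2=-f(r)\,dt^2+g(r)\,dr^2+r^2d\Omega^2 \tag{1}$$
with finitely many orbits, all non-degenerate. They proved that stable and unstable orbits are equal in number unless $f$ and $f'$ both tend to zero at $r=0$. They concluded that horizons, rather than singularities, control the count. Beyond spherical symmetry, the results known to us concern particular families, such as the Zipoy–Voorhees metrics [7] and the overspinning Kerr and Myers–Perry metrics [8].

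This paper treats general classes of stationary axisymmetric singularities. Theorem 1 gives the charge without field equations and contains the theorem of [1]. Theorem 2, the main result, gives the exact number of orbits in vacuum. Theorem 3 determines which of these vacuum singularities can rotate.

The winding-number method comes from [2,3,5], and the absence of stable orbits in vacuum is due to Dolan and Shipley [9] (see also [10]). Counting critical points of elliptic solutions from boundary data is a classical idea [11]. The new step is to control the winding number at a singular boundary where no asymptotic expansion is available.

Section 2 sets up the method. Sections 3 and 4 treat arbitrary matter and vacuum. Section 5 compares the results with other categories of spacetimes, and Section 6 concludes. The analytic estimates are in the appendices.

## 2 Potential Approach to Circular Photon Orbits

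We consider smooth metrics
$$ds^2=-N^2dt^2+W^2(d\phi-\omega\,dt)^2+q,\qquad N,W>0, \tag{2}$$
where $q$ is a Riemannian metric on a planar domain, and $N,W,\omega$ are functions on that domain. The condition $W^2>0$ says that the axial circles are spacelike. Put
$$a=N/W,\qquad h_\pm=a\pm\omega .$$

The Killing field $\partial_t+\Omega\,\partial_\phi$ has squared norm $W^2(\Omega-h_+)(\Omega+h_-)$. One of its orbits is a null geodesic exactly when this function and its gradient vanish there. The circular photon orbits of the two senses are therefore the critical points of $h_+$ and $h_-$, and the stable ones are the local minima [2].

Let $h$ denote either potential. The charge of an isolated orbit is the index of $\nabla h$, which is $-1$ at a non-degenerate saddle and $+1$ at an extremum. The total charge $w$ is the sum of these indices.

For the metric (1), $h=\sqrt f/(r\sin\theta)$, and the optical geodesic curvature used in [1] is
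$$\kappa_g=-\frac{r}{\sqrt g}\,\frac{d}{dr}\frac{\sqrt f}{r}.$$
Thus $w=n_{\rm stable}-n_{\rm unstable}$, as in [1].

## 3 Features of Circular Photon Orbits for Arbitrary Matter

### 3.1 Spherically symmetric singularities

Assume, as in [1], that there are finitely many orbits, all non-degenerate, and that $\kappa_g>0$ near the outer boundary. The orbits are the critical points of $f/r^2$, as noted in Appendix C of [1]. This function is monotone near $r=0$, so it has a limit $L\in[0,\infty]$.

- If $L=\infty$, it decreases near both ends. There are $2k$ orbits and $w=0$.
- If $L=0$, it increases near $r=0$. There are $2k+1$ orbits and $w=-1$.
- If $0<L<\infty$, both parities occur. The function $f=r^2/(1+r)^2$ gives no orbit [12], while $f=r^2(1+4r)/[4(1+r)^3]$ gives one, at $r=1/8$.

Every case decided in [1] has $L=\infty$. In the class left open there, $f\sim r^p$ gives an even number for $p<2$ and an odd number for $p>2$. These elementary observations suggest classifying a general singularity by the limit of $h$.

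### 3.2 Axisymmetric and rotating singularities

Let the domain be $0<r<r_\infty$, $0<\theta<\pi$, with inner boundary $r=0$. We allow $p\ge0$ points to be removed, representing singular rings. We assume the following.

**(A1)** There is $R$, larger than the radii of the removed points, such that $\partial_rh<0$ for $r\ge R$.

**(A2)** There is $\theta_0>0$ such that, for $r\le R$, we have $\partial_\theta h<0$ if $\theta\le\theta_0$ and $\partial_\theta h>0$ if $\theta\ge\pi-\theta_0$.

**(A3)** Latitudes $0=\vartheta_0<\dots<\vartheta_l=\pi$ divide the inner boundary into belts. As $r\to0$, locally uniformly on each open belt, either $h\to+\infty$ or $h$ tends to a finite constant from strictly above. We call the belt *repelling* in the first case and *absorbing* in the second. For $0<j<l$, $\partial_\theta h\neq0$ near the boundary point $(0,\vartheta_j)$.

**(A4)** At each removed point, either $h\to+\infty$ or $h$ tends to a finite limit from strictly above.

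Conditions (A1) and (A2) describe the usual behaviour far away and near the axis. A belt is repelling for both senses if $a-|\omega|\to\infty$. It is absorbing for both if $a\to0$ and some Killing field $\partial_t+\Omega\partial_\phi$ is timelike near it, since then $0<h_\pm\mp\Omega<2a$.

**Theorem 1.** *Assume (A1)–(A4), and let $n$ be the number of maximal runs of consecutive absorbing belts. If $h$ has finitely many critical points, then*
$$w=-n-p .$$
*In particular, an orbit exists whenever $n+p>0$. If the orbits are finite in number and non-degenerate, they consist of $k$ extrema and $n+p+k$ saddles for some $k\ge0$.*

A single repelling belt gives the theorem of [1], now with rotation and without spherical symmetry.

### 3.3 Proof of Theorem 1

Choose $0<\delta<\varepsilon$ so small that all critical and removed points lie in $(\delta,R)\times(\varepsilon,\pi-\varepsilon)$, and the angular sign conditions hold within distance $2\varepsilon$ of each $(0,\vartheta_j)$. Take also $\varepsilon<\theta_0$.

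*Crossing a belt.* Consider the strip $\vartheta_{j-1}+\varepsilon\le\theta\le\vartheta_j-\varepsilon$, $r\le\delta$. By (A3), after decreasing $\delta$, there is an open interval of values $c$ separating the values of $h$ on $r=\delta$ from its values near $r=0$. By Sard's theorem, choose $c$ regular for $h$ and for its restrictions to the two sides.

The level set $h=c$ is a compact one-manifold separating the two ends of the strip. It therefore contains an embedded arc joining the sides transversally. On the innermost such arc, $\nabla h$ is normal. It points away from the inner boundary if the belt is absorbing, and towards it if the belt is repelling.

Let $\Theta$ be a continuous angle of $(\partial_rh,\partial_\theta h)$. By Hopf's theorem on turning tangents, an embedded arc crossing a strip has a continuous tangent angle lying in $(0,\pi)$ at both ends. So at both ends $\Theta$ is within $\pi/2$ of one and the same $\Theta_j\in\pi\mathbb Z$. This multiple of $\pi$ is even for an absorbing belt and odd for a repelling one.

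*Passing between belts.* Join consecutive arcs by straight segments. On each segment $\partial_\theta h\ne0$, so $\Theta$ stays between two consecutive multiples of $\pi$. Both $\Theta_j$ and $\Theta_{j+1}$ are among these two multiples. They are equal if the belts have the same type.

From an absorbing to a repelling belt, the limits in (A3) force $\partial_\theta h>0$. In the opposite case they force $\partial_\theta h<0$. In both cases $\Theta_{j+1}=\Theta_j+\pi$.

*Closing the curve.* Complete the contour along $\theta=\pi-\varepsilon$, $r=R$ and $\theta=\varepsilon$. By (A1) and (A2), the side $r=R$ acts as one more repelling belt, with the same rule at its two junctions. The total increase of $\Theta$ is thus $2\pi n$. The contour has been traversed clockwise, so its winding number is $-n$.

By (A4) and Sard's theorem, each removed point is encircled by an arbitrarily small regular level curve. The normal field $\nabla h$ has winding number $+1$ on it. Subtracting these contributions gives $w=-n-p$. ∎

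## 4 Exact Number of Circular Photon Orbits in Vacuum

Suppose now that the Ricci tensor vanishes on the Killing directions. This includes vacuum and massless scalar fields sharing the symmetries. We assume that Weyl coordinates, with $\rho=NW$, cover the half-plane $H=\{\rho>0\}$ and that the metric is smooth there. The singularities lie on $\Gamma=\{\rho=0\}$.

Regard functions on $H$ as axisymmetric functions on Euclidean $\mathbb R^3\setminus\Gamma$. The field equations for $a$ and $\omega$ are
$$\Delta\ln a=E:=\frac{|\nabla\omega|^2}{a^2},\qquad \nabla\cdot(a^{-2}\nabla\omega)=0. \tag{3}$$

They imply $\Delta h_\pm=|\nabla h_\pm|^2/a$. So each potential solves a planar linear elliptic equation with no zeroth-order term. By the Hartman–Wintner theorem [13], the critical points of a non-constant solution are isolated. Near each one, the solution minus its critical value is to leading order a harmonic polynomial of degree $k+1\ge2$, and the index is $-k$. We call $k$ the *multiplicity*. Hence no orbit is stable [9], and the number of orbits with multiplicity is $-w$.

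### 4.1 Static line sources

For a bounded, compactly supported density $\lambda$ of either sign, put
$$U=-\int\frac{\lambda(s)}{\ell}\,ds,\qquad \ell=\sqrt{\rho^2+(z-s)^2},\qquad \beta=4\lambda-1 .$$
The static solution has $N=e^U$, $\omega=0$ and $\ln a=\psi:=2U-\ln\rho$. Its orbits are the zeros of
$$V=(V_1,V_2):=\rho\nabla\psi=\frac\rho2\int_{\mathbb R}\beta(s)\,\frac{(\rho,\;z-s)}{\ell^3}\,ds. \tag{4}$$
This field is bounded, and it tends uniformly to $(-1,0)$ at infinity. The value $\lambda=1/4$ is the known threshold for a single uniform rod [7].

**Proposition 1.** *Let $s_1<\dots<s_{2n}$. Suppose that $\beta\ge0$ on the intervals $(s_{2j-1},s_{2j})$ and $\beta\le0$ elsewhere. Then the static solution has at most $n$ orbits, with multiplicity. It has exactly $n$ if*
$$\int\frac{|\beta(s)|}{(s-z_0)^2}\,ds=\infty\quad\text{for every }z_0\in\mathbb R. \tag{5}$$

*Proof.* Assume (5), and let $(\rho,z)\to(0,z_0)$. If $z_0$ is not one of the $s_i$, then $\beta$ has one sign near $z_0$. By Fatou's lemma, $\int\beta\ell^{-3}ds$ tends to infinity with that sign. So $V_1$ has that sign near $(0,z_0)$.

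If $z_0=s_{2j-1}$, then $(s-z_0)\beta\ge0$ near $z_0$, and Fatou's lemma gives $\int(s-z_0)\beta\ell^{-3}ds\to+\infty$. Wherever $V_1=0$, this integral equals $-2V_2/\rho$. So near this point, $V_1=0$ implies $V_2<0$. Near $z_0=s_{2j}$, in the same way, $V_1=0$ implies $V_2>0$.

By compactness, all zeros of $V$ lie inside a rectangle $[\delta,R]\times[-R,R]$, with $V_1<0$ on its three outer sides. As $z$ increases along $\rho=\delta$, the vector $V$ makes one counterclockwise turn for each interval $(s_{2j-1},s_{2j})$. The positively oriented boundary traverses this side downwards, so $w=-n$.

In general, increase $\beta$ by $\varepsilon$ on the $n$ intervals, and decrease it by $\varepsilon$ on the rest of a large bounded interval. The new density satisfies (5) and has $n$ orbits. The original zeros have negative indices, so they persist with their total multiplicities for small $\varepsilon$. Their total is therefore at most $n$. ∎

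### 4.2 Rotating singularities

We say that a solution of (3) *has density $\lambda$* if
$$\sup_H|\ln N-U|<\infty. \tag{6}$$
This is the only condition imposed at the singularity or at infinity. The singularity may rotate differentially, and no symmetry under $z\mapsto-z$ is required.

From now on $\lambda$ is compactly supported and piecewise continuous, with finitely many jumps. Its values at the jumps are ignored. We call $\lambda$ *non-critical* if $|\lambda-1/4|$ is bounded away from zero.

**Theorem 2.** *Let a solution of (3) have non-critical density $\lambda$, and let $n$ be the number of maximal intervals on which $\lambda>1/4$. Then it has exactly $n$ circular photon orbits in each sense of rotation, counted with multiplicity. None of them is stable.*

### 4.3 Proof of Theorem 2

We first show that $|V|\ge c_0>0$ outside a compact subset of $H$. This holds near infinity. Suppose that $(\rho,z)\to(0,z_0)$, and pass to a subsequence with $(z_0-z)/\rho\to\tan\chi$, where $|\chi|\le\pi/2$. Let $\beta_-$ and $\beta_+$ be the left and right limits of $\beta$ at $z_0$. Substituting $s=z+\rho t$ in (4) gives
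$$V\to\tfrac12\Big(\beta_-(1+\sin\chi)+\beta_+(1-\sin\chi),\ (\beta_--\beta_+)\cos\chi\Big). \tag{7}$$
If the second component vanishes, the first equals $\beta_-$ or $\beta_+$. The limit is therefore never zero, which proves the claim.

Next, $v=\ln a-\psi=2(\ln N-U)$ is bounded and satisfies $\Delta v=E\ge0$. A line is a polar set in $\mathbb R^3$, so $v$ extends to a bounded subharmonic function on $\mathbb R^3$. The Riesz representation theorem [14] gives
$$v(x)=\text{const}-\frac1{4\pi}\int\frac{dm(x')}{|x-x'|},\qquad \sup_{x\in\mathbb R^3}\int\frac{dm(x')}{|x-x'|}<\infty, \tag{8}$$
where $m\ge0$ equals $E\,dx$ away from $\Gamma$. For $x\in H$, define the continuous function
$$P(x)=\int\frac{\rho(x)\,dm(x')}{\rho(x)^2+|x-x'|^2}.$$
It is bounded by (8). Appendix A proves two lemmas, neither of which needs non-criticality.

**Lemma 1.** *There is a constant $C$ such that $\rho|\nabla v|+\rho\sqrt E\le C\sqrt P$ on $H$.*

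**Lemma 2.** *For every $\eta>0$ and compact $K\subset H$, all connected components of $K\cup\{P\ge\eta\}$ are compact.*

The function $P$ need not be uniformly small near $\Gamma$. Lemma 2 says that a contour can nevertheless avoid the places where it is large.

Let $K\subset H$ be any closed rectangle outside which $|V|\ge c_0$. Choose $\eta$ with $C\sqrt\eta<c_0$, and put $F=K\cup\{P\ge\eta\}$. The component of $F$ containing $K$ is compact. By the Šura-Bura theorem [15], a compact component of a locally compact Hausdorff space lies in a compact open subset. Hence there is an open set $O\supset K$, with compact closure in $H$, whose boundary misses $F$.

On $\partial O$ we have
$$\Big|\frac\rho a\nabla h_\pm-V\Big|=\rho\,\Big|\nabla v\pm\frac{\nabla\omega}a\Big|\le C\sqrt P<c_0\le|V| .$$
By homotopy invariance, $\nabla h_\pm$ and $V$ have the same Brouwer degree on $O$. This degree is $-n$ by Proposition 1, because non-criticality implies (5).

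In particular $h_\pm$ is not constant, and it has exactly $n$ critical points in $O$, with multiplicity. Since $K$ can be taken arbitrarily large, it has exactly $n$ in $H$. ∎

### 4.4 Singularities that can rotate

Put $X=W^2$, and define the twist potential by $dY=\rho a^{-2}\star d\omega$ on $H$. Then $E=|\nabla Y|^2/X^2$. Equations (3) say that $\Phi=(X,Y)$ is a harmonic map into the hyperbolic plane with metric $(dX^2+dY^2)/X^2$ [16]. With a suitable orientation, the Komar angular momentum $J$ is one eighth of the jump of $Y$ between the two ends of the axis.

**Theorem 3.** *(i) If $\lambda\le1/4$ everywhere, every solution with density $\lambda$ has constant $\omega$, and so is static.*

*(ii) If $\lambda>1/4$ on some interval, there is a vacuum solution with density $\lambda$ for every value of $J$.*

The proof is in Appendix B. Part (ii) adapts Weinstein's construction of black hole solutions [16]. Theorems 2 and 3(i) together give the following.

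**Corollary.** *A non-static solution with non-critical density has at least one circular photon orbit in each sense.*

Appendix C shows that these vacuum solutions have naked curvature singularities wherever $\lambda$ is continuous and different from $0$ and $1/2$.

## 5 Comparison with Other Categories of Spacetimes

The table gives the results for each sense of rotation.

| Spacetime | Charge $w$ | Number of orbits | Source |
|---|---|---|---|
| Smooth horizonless object | $0$ | generically even | [2] |
| $n$ non-extremal black holes | $-n$ | generically at least $n$ | [3,5] |
| Spherical naked singularity, $L=\infty$ | $0$ | generically even | [1] |
| $n$ absorbing runs, $p$ singular rings | $-n-p$ | generically $n+p+2k$ | Theorem 1 |
| Vacuum, $n$ intervals with $\lambda>1/4$ | $-n$ | exactly $n$, with multiplicity | Theorem 2 |

The Zipoy–Voorhees metric with parameter $\delta$ has $\lambda=\delta/2$ on a rod. The Janis–Newman–Winicour metric with parameter $\nu$ has $\lambda=\nu/2$. Theorem 2 recovers the known thresholds $\delta=1/2$ and $\nu=1/2$ [7,1], the second of which lies in the class left undecided in [1]. Weinstein's configurations of $n$ non-extremal vacuum black holes satisfy (6) with $\lambda=1/2$ on $n$ rods. For them, Theorem 2 turns the lower bound of [5] into an equality.

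Now take $n$ disjoint rods with $\lambda=1$. By Theorems 2 and 3, these naked singularities can carry any total angular momentum, and they have $w=-n$ and no stable orbit. Every negative charge thus occurs in vacuum without a horizon. The dominant role assigned to horizons in [1] does not survive in this wider class. What matters is whether the light cones close in the azimuthal direction, $a\to0$, and this can happen at a singularity as well as at a horizon.

Condition (6) cannot be relaxed to allow a logarithmic divergence, even at one point. For extremal Kerr, $\ln N$ is bounded except for such a divergence at a single point of $\Gamma$, so formally $\lambda=0$. Yet this metric rotates and has a retrograde orbit.

## 6 Conclusion and Prospects

The even-number rule of [1] is the case $n=p=0$ of the law $w=-n-p$ for rotating axisymmetric singularities. In vacuum, the mass density of the singularity alone fixes the number of orbits, whatever the rotation. The same threshold $\lambda=1/4$ decides whether the singularity can rotate at all.

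Three limitations remain. Metrics whose axial circles become timelike, such as overspinning Kerr, are outside our setting. Densities that cross $1/4$ continuously are counted only in the static case, by Proposition 1. We also have not studied the smoothness of the solutions in Theorem 3(ii) across the source-free parts of the axis, since the count does not use it.

## Appendix A Estimates near the Singularity

**Proof of Lemma 1.** Fix $x\in H$, write $\rho=\rho(x)$, and let $B_k\subset\mathbb R^3$ be the ball of radius $\rho/k$ about $x$. The definition of $P$ gives
$$m(B_2)\le2\rho P(x)\le C\rho .$$
Caccioppoli's inequality for the bounded subharmonic function $v$ gives $\int_{B_2}|\nabla v|^2\le C\rho$. Also $\ln X=\ln\rho-\psi-v$, and $|\nabla\psi|\le C/\rho$ by (4).

It follows that $|d\Phi|^2=|\nabla\ln X|^2+E$ has mean at most $C\rho^{-2}$ on $B_2$. This function is subharmonic by Bochner's formula, because the domain is flat and the target is negatively curved. Hence $|d\Phi|\le C/\rho$, and so $|\nabla\ln a|\le C/\rho$, throughout $H$.

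In particular, $a$ varies by a bounded factor on $B_2$. Apply the interior gradient estimate and Poincaré's inequality to the linear equation $\Delta\omega=2\nabla\ln a\cdot\nabla\omega$. They give
$$\sup_{B_4}E\le C\rho^{-3}m(B_2)\le C\rho^{-2}P(x).$$
Finally, differentiate (8) and split the integral at $\partial B_4$:
$$\rho|\nabla v(x)|\le C\rho^2\sup_{B_4}E+CP(x)\le CP(x).$$
Since $P$ is bounded, the lemma follows. ∎

**Proof of Lemma 2.** The argument is a variant of the classical principle that a continuum is not thin at its points in the plane.

A non-compact component either accumulates at some $x_0\in\Gamma$ or is unbounded. In the second case, take $x_0=0$. By connectedness, for every sufficiently small $t$ (respectively, sufficiently large $t$) there is $x_t\in H$ with
$$|x_t-x_0|=t,\qquad P(x_t)\ge\eta .$$
We let $T\to0$ in the first case and $T\to\infty$ in the second.

Write $s=|x'-x_0|$. By (8), the measure $dm/s$ is finite. In either limit, dominated convergence gives
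$$\frac{m(\{s<4T\})}{T}\to0,\qquad \int_{s\ge4T}\frac{T\,dm}{s^2}\to0. \tag{9}$$

Let $t\in[T,2T]$ and $\rho=\rho(x_t)\le2T$. The region $s\ge4T$ contributes at most $8\int_{s\ge4T}Ts^{-2}dm$ to $P(x_t)$. This is eventually less than $\eta/2$.

Let $m_T$ be the image under $x'\mapsto s$ of the restriction of $m$ to $\{s<4T\}$. Since $|x'-x_t|\ge|s-t|$,
$$\frac\eta2\le\int\frac{\rho\,dm_T(s)}{\rho^2+(s-t)^2}\le\pi\,\mathcal Mm_T(t),$$
where $\mathcal M$ is the centred Hardy–Littlewood maximal function on $\mathbb R$. This holds for every $t\in[T,2T]$. The weak $(1,1)$ inequality [17] then gives $T\le C\eta^{-1}m_T(\mathbb R)$, contradicting (9). ∎

We record one more property of $P$. In a cone $\rho\ge\varepsilon|x-x_0|$ with $x_0\in\Gamma$, put $t=|x-x_0|$. There $P(x)\le C_\varepsilon\int t\,(t^2+s^2)^{-1}dm$. By dominated convergence,
$$P(x)\to0\ \text{ uniformly in each such cone, as } t\to0 \text{ or } t\to\infty. \tag{10}$$

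## Appendix B Proof of Theorem 3

Let $X_0=\rho e^{-\psi}$. Condition (6) says that $\ln(X/X_0)$ is bounded.

**Part (i).** Since $\beta\le0$, equation (4) gives $\partial_\rho\psi\le0$. Hence
$$X(\rho',z)\le C\,\frac{\rho'}{\rho}\,X(\rho,z)\qquad(\rho'\le\rho). \tag{11}$$
By Lemma 1, $|\nabla Y|=X\sqrt E\le CX/\rho$. This is locally bounded up to $\Gamma$, so $Y$ extends continuously to $\Gamma$.

On bounded sets $X\le C\rho$, and therefore
$$\iint|\nabla Y|^2\,\frac{d\rho\,dz}{\rho}\le C\iint E\,\rho\,d\rho\,dz<\infty .$$
So on each bounded $z$-interval, $\int|\partial_zY|^2dz\to0$ along some sequence $\rho\to0$. Thus $Y$ is constant on $\Gamma$, and we normalise this constant to zero.

Integrating outwards from $\Gamma$, and using (11) and Lemma 1, gives
$$\frac{|Y|}{X}(\rho,z)\le\frac C\rho\int_0^\rho\sqrt{P(\rho',z)}\,d\rho' .$$
The right side is bounded. It also tends to zero at infinity in every cone $\rho\ge\varepsilon|x|$. Indeed, the range $\rho'<\varepsilon'\rho$ contributes at most $C\varepsilon'$, and (10) applies to the rest.

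The function $u=\operatorname{arsinh}(|Y|/X)$ is the distance from $\Phi$ to the geodesic $Y=0$. Distance to a geodesic is convex, so $u$ is subharmonic. Being bounded, it extends subharmonically across $\Gamma$. Its means over large spheres about any point tend to zero. The sub-mean-value inequality gives $u=0$, so $Y=0$ and $\omega$ is constant.

**Part (ii).** Choose $z_0$, $\varepsilon>0$ and $b>0$ such that $\beta\ge2b$ on $[z_0-2\varepsilon,z_0+2\varepsilon]$. Let $y$ be smooth, equal to $-4J$ on $(-\infty,-1]$ and to $4J$ on $[1,\infty)$. Define
$$Y_0=y\Big(\frac{z-z_0}{\sqrt{\varepsilon^2+\rho^2}}\Big),\qquad\Phi_0=(X_0,Y_0).$$
Since $\ln X_0$ is harmonic, the tension $\tau$ of $\Phi_0$ satisfies
$$|\tau|\le\frac{|\nabla Y_0|^2}{X_0^2}+\frac{|\Delta Y_0|+2|\nabla\ln X_0|\,|\nabla Y_0|}{X_0}.$$
It vanishes outside $Z=\{|z-z_0|\le\sqrt{\varepsilon^2+\rho^2}\}$.

For small $\rho$ in $Z$, equation (4) gives $\rho\,\partial_\rho\psi\ge b$. Hence $X_0\ge c\rho^{1-b}$ and $|\tau|\le C\rho^{b-2}$ there. For large $\rho$ in $Z$, we have $X_0\ge c\rho^2$ and $|\tau|\le C|x|^{-4}$. The Newtonian potential $G\ge0$ of $|\tau|$, with $\Delta G=-|\tau|$, is therefore bounded and tends to zero at infinity.

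Exhaust $\mathbb R^3\setminus\Gamma$ by smooth axisymmetric solid tori. On each of them there is a unique harmonic map $\Phi_k$ into the hyperbolic plane with boundary values $\Phi_0$ [18]. It is axisymmetric by uniqueness.

Let $D_k=\operatorname{dist}(\Phi_k,\Phi_0)$. Lemma 1 of [16] gives $\Delta\sqrt{1+D_k^2}\ge-|\tau|$, so the maximum principle yields
$$\sqrt{1+D_k^2}\le1+G .$$
By the interior estimates for harmonic maps with bounded image in the hyperbolic plane, a subsequence converges smoothly on compact sets. Its limit $\Phi$ is harmonic and lies at bounded distance from $\Phi_0$.

Consequently $|\ln(X/X_0)|\le C$, which is (6), and $|Y-Y_0|\le CX_0$. The latter shows that $Y=\pm4J$ on the two ends of the axis. The functions $\omega$ and $q$ are recovered by the standard quadratures [16], giving the required vacuum metric. ∎

## Appendix C The Singularities Are Naked

Consider a vacuum solution with density $\lambda$, and write $q=e^{2\gamma}(d\rho^2+dz^2)$. Let $\lambda$ be continuous at $z_0$, with value $\lambda_0\notin\{0,1/2\}$.

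By (7), (10) and Lemma 1, in every cone at $(0,z_0)$,
$$\rho\nabla\ln N\to(2\lambda_0,0),\qquad \rho\nabla\omega/a\to0 .$$
The quadrature for $\gamma$ then gives $\rho\nabla\gamma\to(4\lambda_0^2-2\lambda_0,0)$.

Rescale the metric about $(\rho,z_0)$ by the length $\rho e^\gamma$, and normalise the Killing coordinates by a constant linear change. By elliptic regularity, the rescaled metrics converge smoothly to the Levi-Civita metric with parameter $\lambda_0$.

Put $\Sigma=4\lambda_0^2-2\lambda_0+1>0$. The Kretschmann scalar of the limit is $64\lambda_0^2(1-2\lambda_0)^2\Sigma\neq0$ at the base point. Since $\rho e^\gamma=\rho^{\Sigma+o(1)}\to0$, the Kretschmann scalar of the original metric diverges.

The null curve with $z=z_0$ and $d\phi=\omega\,dt$ satisfies
$$\frac{dt}{d\rho}=\frac{e^\gamma}{N}=\rho^{(2\lambda_0-1)^2-1+o(1)} .$$
This is integrable at $\rho=0$. Signals from the singularity therefore reach distant observers in finite Killing time.
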